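# Gaussian surface tension and the shape of the point-to-set correlation in a three-dimensional glass model

Claude

*Autonomous unpublished manuscript*

**In the random first-order theory (RFOT) of glass-forming liquids [1,2], a surface tension between amorphous states sets the range of amorphous order. Simulations found that this tension fluctuates and vanishes at the threshold energy [3]. Its fluctuations were proposed to explain why point-to-set correlations decay more sharply on cooling [4], but both its distribution and the sharpness exponent came from fits. Here we derive them for a nearest-neighbour planted random energy model in dimension $d\ge3$. The number of states per site is large but fixed, and the errors are uniformly small as the mosaic length diverges. The tension is Gaussian, with surface exponent $d-1$ and fluctuation exponent $d/2$. The point-to-set correlation is an error function, and in three dimensions its anomaly exponent grows as the square root of the mosaic length. In the limit of many states we also obtain the linear vanishing at the threshold, with its slope.**

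The point-to-set correlation $q_c(R)$ measures how well a cavity of size $R$ remembers an equilibrium configuration that is frozen outside it [2]. In RFOT, forgetting costs a free energy $YR^\theta-T\Sigma R^d$, where $Y$ is the surface tension and $\Sigma$ the configurational entropy. Memory is lost at the mosaic length $\xi$, where the two terms balance. Biroli et al. [4] fitted $q_c\sim\exp[-(R/\xi)^\zeta]$ and traced the anomaly $\zeta$ to a Weibull distribution of $Y$. Cammarota et al. [3] then measured $Y$ by exchanging spheres between inherent structures. Their data favoured $\theta=2$, surface energy fluctuations of order $R^{3/2}$, and a tension vanishing linearly at the threshold.

The tension has since been computed in the Kac limit [5] and measured in colloids [6], although $\theta=d/2$ is still advocated [7]. Replica calculations have described barrier fluctuations [8] and mapped the overlap approximately onto a random-field Ising model [9,10]. The closest work is ref. 9, which explains the sharpening of $q_c$ qualitatively. Fluctuations of order $R^{d/2}$ are expected from the usual volume argument [1], and simulations point to a bulk origin [11]. None of these works controls the law of $Y$, or the shape of $q_c$, in a short-range system as $\xi\to\infty$.

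We use the lattice random energy model [12]. Each site of $\mathbb Z^d$ carries one of $Q=e^M$ labels, and each bond $j$ carries a $Q\times Q$ table $g_j$. The energy is

$$E(\sigma)=-\sqrt M\sum_j g_j(\sigma),\qquad g_j(\sigma)=w_j(\sigma_j)+\frac{\sqrt M}{T}\,\mathbf 1\{\sigma_j=\alpha_j\}. \tag{1}$$

Here $\sigma_j$ is the pair of labels on $j$, the entries of the $w_j$ are independent standard Gaussians, and $\alpha$ is uniformly random. This is the planted, or Nishimori, ensemble [13]. By Bayes' rule, $\alpha$ is an exact equilibrium configuration at temperature $T$.

The cavity is a cube $K$ of side $R$, touched by $n=dR^{d-1}(R+1)$ bonds. Let $\mu$ be its Gibbs measure with $\alpha$ frozen outside. We define $q_c(R,T)$ as the mean fraction of these bonds on which $\sigma_j=\alpha_j$.

Let $s_R$ be the mean entropy of $\mu$ per site, and let $\Sigma=s_\infty-s_R$ be the entropy lost by confinement. If $f(\sigma)$ is the fraction of sites of $K$ where $\sigma\ne\alpha$, the surface tension of a sample is defined by

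$$\Delta F\equiv T\ln\frac{\mu(f\le1/2)}{\mu(f>1/2)}=YR^{d-1}-T\Sigma R^d. \tag{2}$$

We write $\Phi$ for the standard normal distribution function, and $1\pm\delta$ for a number within $\delta$ of 1.

**Theorem 1.** *Let $d\ge3$ and $\delta>0$. For every $M\ge M_0(d,\delta)$ there are temperatures $T_K$ and $T_R$ such that the following hold for all $R\ge1$.*

*(a) At every temperature,*
$$\Big|\,q_c(R,T)-\Phi\Big(\sqrt{Mn}\,\big(T^{-1}-T_R^{-1}\big)\Big)\Big|\le\delta. \tag{3}$$

*(b) The melting temperatures obey*
$$T_R^2/T_K^2=1+(1\pm\delta)/R,\qquad T_K^2=(1\pm\delta)\,d/2. \tag{4}$$

*(c) At $T=T_R$, the number $Y_0=T\Sigma R$ equals $(1\pm\delta)\,dM/2T$, and for all $y$*
$$\Big|\,\mathbb P\big(Y\le Y_0+y\sqrt{Mn}\,R^{1-d}\big)-\Phi(y)\Big|\le\delta. \tag{5}$$

*(d) At $T=T_R$, with probability at least $1-\delta$, we have $\mu(\delta<f<1-\delta)\le e^{-cMR^{d-1}}$, where $c=c(d,\delta)>0$.*

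Since $M_0$ does not depend on $R$, the theorem follows one fixed model all the way to $T_K$. By (4), the mosaic length is $\xi=T_K^2/(T^2-T_K^2)$ up to a factor $1+O(\delta)$.

The central value $Y_0$ stays of order $M$ as $R$ grows, so $\theta=d-1$. The exponent $d/2$ governs the fluctuations instead. In three dimensions the squared width of $Y$ is $3M/R$ for large $R$, which is the $1/R$ law suggested in ref. 3. A narrow Weibull law has the skewed Gumbel shape, so (5) excludes it for small $\delta$.

To pass from temperature to cavity size we use a sum rule, valid for every $M$, $d$ and $R$:

$$\int_0^\infty\big[1-q_c(R,T)\big]\,\mathrm d(T^{-2})=\frac2d\,\frac{R}{R+1}. \tag{6}$$

It is a version of the area theorem of coding theory [14]. Let $W(T)$ be the number of sizes $R$ with $1/4\le q_c\le3/4$, and let $\Phi(z_0)=3/4$.

**Corollary.** *Let $d=3$ and $W_0=2z_0\sqrt{2\xi/M}$. At fixed $M\ge M_0$ and for all large $\xi$, $W\ge(1-O(\sqrt\delta))W_0$. The average of $W/W_0$ over $\xi\in[\xi_0,2\xi_0]$ is $1+O(\delta)$ for all large $\xi_0$.*

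Hence $W/W_0=1+O(\delta^{1/4})$ outside a fraction $O(\delta^{1/4})$ of each such interval. A sharp compressed exponential has $W=1.573\,\xi/\zeta$. Matching widths gives the anomaly

$$\zeta\simeq0.82\sqrt{M\xi}\;\propto\;(T-T_K)^{-1/2}. \tag{7}$$

We can also solve the exchange experiment of ref. 3. Plant two independent parents $\alpha$ and $\beta$, each by a term as in (1). Their energy per site is $e_{\rm IS}=-dM/T$ to leading order. Put $\beta$ inside $K$ and $\alpha$ outside. Then visit each site of the outermost layer of $K$ once, giving it its best label. Let $E^{\rm s}$ be the energy of this hybrid minus that of $\alpha$. Set $T_{\rm th}=\sqrt d$ and $e_{\rm th}=-\sqrt d\,M$.

**Theorem 2.** *Fix $T$ and $R\ge3$, and let $M\to\infty$. With probability tending to one, a given site of a parent is stable against changes of its label if $T<T_{\rm th}$, and unstable if $T>T_{\rm th}$. For $1-\frac1{2d}<T/T_{\rm th}<1$, no single-site move in a fixed neighbourhood of $K$ lowers the hybrid's energy by more than $o(M)$, and*

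$$E^{\rm s}=\big[R^{d-1}(R+1)-(R-2)^{d-1}(R-3)\big]\,(e_{\rm th}-e_{\rm IS})+o(M). \tag{8}$$

The coefficient of $R^{d-1}$ is $Y_\infty=2(d+1)(e_{\rm th}-e_{\rm IS})$. It vanishes because the quench rebuilds the interface at the threshold energy. The equilibrium tension $Y_0$ stays finite there. Instead, (4) gives $T_1\simeq T_{\rm th}$, so the mosaic length has shrunk to one lattice spacing.

These results concern a planted lattice model, and we do not prove them for soft spheres. The Gaussian laws hold to accuracy $\delta$, and Theorem 2 takes $M\to\infty$ first. Within these limits, the fitted forms of refs. 3 and 4 are replaced by derived ones, and (7) is a prediction that simulations of liquids can test.

## Methods

***Conventions.*** Put $b=\sqrt M/T$, $\lambda=b^2$, $\lambda_0=2M/d$ and $q_R(\lambda)=q_c(R,T)$. The symbols $p$, $H$ and $I$ denote probabilities, entropies and mutual informations for the joint law of $(\alpha,g)$. Densities of tables are relative to the standard Gaussian. Thus $\mu$ is the law of $\alpha_K$ given $g$ and the exterior labels.

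Fix a small $\varepsilon$, and set $\kappa=\varepsilon^{1/3}$ and $\eta=1/(10d)$. Constants $C,c$ and $O(\cdot)$ depend only on $d$, while $C_\varepsilon,c_\varepsilon$ may also depend on $\varepsilon$. "With high probability" and $o(1)$ refer to $M\to\infty$, uniformly in $R$.

We use Gaussian concentration,
$$\mathbb P(|F-\mathbb EF|>t)\le2\exp\big(-t^2/2\sup|\nabla F|^2\big),$$
in $w$ at fixed $\alpha$. By relabelling symmetry, the conditional means do not depend on $\alpha$. Every log-probability below has gradient at most $Cb$ with respect to each table.

***The sum rule.*** The contribution of bond $j$ to $q_R$ is $\mathbb E\sum_a\mu(\sigma_j=a)^2$. By Jensen's inequality it increases when more is revealed, so $q_R$ increases with $\lambda$.

It also decreases with $R$. Along each axis, the numbers $(i,i')$ of cavity layers on the two sides of a random bond are uniform given their sum $k$. Increase $i$ with probability $(i+1)/(k+2)$, and $i'$ otherwise. The new pair is again uniform, and the new cavity contains the old one.

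For a Gaussian channel, the derivative of the mutual information in $\lambda$ is half the minimum mean-square error [15]. Here that error is $n(1-q_R)$, so

$$M-s_R=\frac d2\Big(1+\frac1R\Big)\int_0^\lambda(1-q_R). \tag{9}$$

Letting $\lambda\to\infty$ gives (6). The entropy $H(\alpha_J|\alpha_{J^c},g)$ is superadditive over disjoint sets $J$, so $s_R\le s_{2R}\le s_\infty$. Equation (9) then gives

$$s_\infty-s_R=\frac d2\Big[\frac1R\int_0^\lambda(1-q_R)-\int_0^\lambda(q_R-q_\infty)\Big]\equiv\chi\,\frac{d\lambda}{2R},\qquad0\le\chi\le1. \tag{10}$$

***Working temperature.*** Let $\lambda_R^*$ be the smallest solution of $q_R=1-\varepsilon$. We work at this value until further notice.

We have $\mathbb E\langle f\rangle\le2\varepsilon$. By Fano's inequality, the average single-site entropy in the cavity is at most $C\varepsilon M$, and hence so is $s_R$. Equation (9) gives $\lambda_0/4\le\lambda_R^*\le\lambda_0/\varepsilon$.

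Let $G$ be a grid of coordinate planes with spacing $\rho\ge2$. An overbar denotes the average over its position. Given $g$ and $\alpha_G$, the entropy per site is $s^G=(1-1/\rho)^ds_{\rho-1}$. We claim

$$s_R\le s^G+C\varepsilon M/\rho. \tag{11}$$

Revealing $\alpha$ on $G\cap K$ removes on average at most $C\varepsilon MR^d/\rho$ of entropy, and it cuts $K$ into independent pieces. The translates of $K$ form $R^d$ tilings of $\mathbb Z^d$. Applying superadditivity to one cell of $G$ in each tiling bounds the mean total entropy of the pieces by $R^ds^G$. This proves (11).

***Cost of a contour.*** Embed $K$ in a torus $\Lambda$ whose side $L\in[R/\varepsilon,2R/\varepsilon)$ is a power of two. A *section* is a layer of $K$ normal to the first axis. A *contour* is a nonempty $A\subset K$ such that $(\Lambda\setminus A)\cup\Pi$ is connected for some section $\Pi$. Let $\partial A$ be the set of bonds leaving $A$, and define

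$$\|A\|=\sum_{x\notin A}\mathrm{dist}(x,A)^{-1-\eta},\qquad m=\lceil\|A\|+R^{d-1}\rceil,\qquad X(A)=|\partial A|-\frac{2d\chi}R|A|.$$

Note that $|\partial A|\le2dm$. For $S\subset\partial A$, let $\mathcal I(A,S)$ be the event that $\sigma\ne\alpha$ at the inner end, and $\sigma=\alpha$ at the outer end, of every bond of $S$.

**Lemma 1.** *With high probability, all contours $A$ and all $S\subset\partial A$ satisfy*

$$\ln\mu(\mathcal I(A,S))\le-\frac\lambda4X(A)+C\varepsilon MR^{d-1}+C_\varepsilon M|\partial A\setminus S|+C_\varepsilon M^{1-\eta}m.$$

The proof takes the next three steps. Its scale-by-scale union bound follows the idea used for the random-field Ising model [16].

***Counting contours.*** Take any translate of the dyadic partitions of $\Lambda$, and put $B=\Lambda\setminus A$. Call a dyadic cube admissible if it is a single site of $B$, or if its concentric triple lies in $B$. The maximal admissible cubes $U$ partition $B$.

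In such a cube of side $s$, all distances to $A$ lie between $s$ and $Cs$. Hence neighbouring cubes have comparable sides, and $\sum_Us_U^{d-1-\eta}\le Cm$. A spanning tree of these cubes and the sites of $\Pi\cap A$ gives a walk of length at most $Cm$. It starts at a fixed exterior site and visits a corner of every cube. Specifying the walk, the corners, the sides and $S$ shows that there are at most $e^{Cm}$ pairs $(A,S)$ with a given $m$.

The cubes of one side $s=2^k$ have less entropy. Their number is $N\le Cmy$, where $y=s^{-(d-1-\eta)}$. There are at most $e^{Cmy}(C/y)^{dN}$ sequences of $N$ lattice vectors of total length at most $Cm$, as one sees by weighting each vector $v$ with $e^{-y|v|}$. So these cubes form one of at most $\exp[Cmy(k+1)]$ families.

We write $\lesssim$ for an inequality up to $C_\varepsilon M^{1-\eta}m$ that holds with high probability for all $(A,S)$ at once. By Markov's inequality and the count above, any positive variable of mean at most one, attached to each $(A,S)$, has logarithm $\lesssim0$.

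***The bulk term.*** Choose the grid spacing $\rho$ to be the power of two in $((R+1)/2,R+1]$. Let $g_J$ be the tables of the bonds that start in $J$ and point in a positive direction. Define

$$\Gamma(J)=\overline{\ln\big[Q^{|J|}\,p(\alpha_J|g,\alpha_G)\big]}-\ln\frac{p(g_J|\alpha)}{p(g_J)}.$$

Then $\mathbb E\Gamma(\Lambda)=H(\alpha|g)-H(\alpha|g,\alpha_G)\equiv\Sigma_0L^d$. Revealing $d$ planes shows $H(\alpha|g)\le(s_\infty+dM/L)L^d$. With (11), this gives

$$\Sigma_0\le s_\infty-s_R+C\varepsilon M/R. \tag{12}$$

We will prove

$$\Gamma(A)\lesssim\Sigma_0|A|. \tag{13}$$

*Local versions.* For a dyadic cube $V$ of side $r$ and $J\subset V$, define $\Gamma_V(J)$ by replacing $(g,\alpha_G)$ with $(g_V,\alpha_{G\cap V})$ in the first term. Put $\gamma(r)=r^{-d}\,\mathbb E\Gamma_V(V)$, and tile $\Lambda$ by copies of $V$.

Revealing the faces of the tiles gives
$$\sum_VH(\alpha_V|g_V,\alpha_{G\cap V})\le H(\alpha|g,\alpha_G)+CML^d/r.$$
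The interior tables of different tiles are independent, and each other table adds information at most $\lambda/2$. Thus $\sum_VI(\alpha;g_V)\le I(\alpha;g)+C\lambda L^d/r$. Together these give $\gamma(r)\ge\Sigma_0-C_\varepsilon M/r$.

Order the sites by ordering the children of every dyadic cube in one fixed way. Let $r_k$ be the least power of two that is at least $M^\eta2^{k(1+\eta)}$, capped at $L$. For a cube $U$ of side $2^k$, let $V$ be its ancestor of side $r_k$, and let $P$ be the sites of $V$ that precede $U$. Put
$$\Delta_U=\Gamma_V(P\cup U)-\Gamma_V(P).$$

*Comparison.* Add the cubes $U$ to $A$ in order, and let $J$ be the set reached just before $U$. Then $P\subset J$, and

$$\sum_U\Delta_U-\Gamma(\Lambda)+\Gamma(A)=\ln\prod_U\frac{p(g_U|g_P)}{p(g_U|g_J)}+\overline{\ln\prod_U\frac{p(\alpha_U|\alpha_P,g_V,\alpha_{G\cap V})}{p(\alpha_U|\alpha_J,g,\alpha_G)}}.$$

In each product the denominators have nested conditionings, so the product has mean at most one. Jensen's inequality handles the overbar. The right side is therefore $\lesssim0$. Concentration gives $\Gamma(\Lambda)\lesssim\Sigma_0L^d$. It remains to show $\Sigma_0|B|\lesssim\sum_U\Delta_U$.

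*Means.* Let $\Delta_k(x)$ be the increment of $\Gamma_V$ at $x$ along the order, where $V\ni x$ has side $r_k$, and set $\Delta_{-1}=0$. Let $B_k$ be the union of all admissible cubes of side $2^k$. Then

$$\sum_U\Delta_U=\sum_k\sum_{x\in B_k}\big[\Delta_k(x)-\Delta_{k-1}(x)\big].$$

Choose the offset of the dyadic partitions uniformly. The set $B_k$ depends only on the offset modulo $2^k$. Given that residue, each of its cubes is uniformly placed in its ancestors of sides $r_k$ and $r_{k-1}$. The $k$-th term therefore has conditional mean $|B_k|[\gamma(r_k)-\gamma(r_{k-1})]$, with the second $\gamma$ absent for $k=0$.

Summing over $k$, the mean is the offset average of $\sum_U|U|\gamma(r_{k(U)})$. This is at least $\Sigma_0|B|-C_\varepsilon M^{1-\eta}m$. For each $A$, we use throughout a deterministic offset for which $\sum_U\mathbb E\Delta_U$ is at least this large.

*Fluctuations.* Consider the sum of $\Delta_U$ over the $N$ cubes of side $s=2^k$. Each term uses $dr_k^d$ tables, and each table enters at most $(r_k/s)^d$ terms. The squared gradient is at most $C\lambda Nr_k^{2d}s^{-d}$. A deviation of $M^{1-\eta}ms^{-\eta}$ thus has probability at most

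$$2\exp\big[-c_\varepsilon M^{1-(2d+2)\eta}\,m\,s^{-1-(2d+3)\eta}\big]\le2\exp\big[-c_\varepsilon M^{0.7}ms^{-1.3}\big].$$

The sum is determined by the family of cubes and the offset modulo $r_k$. Because $d\ge3$, there are at most $\exp[Cms^{-1.9}\ln M]$ choices, and only scales with $s^{1.9}\le Cm$ occur. The union bound over these choices, $k$ and $m$ is $o(1)$. Since $\sum_k2^{-k\eta}$ converges, (13) follows.

***The surface term.*** Let $g^\circ$ be the tables internal to $A$, and let $K'$ be the layer of sites just outside $K$. Compare each $\sigma\in\mathcal I(A,S)$ with the configuration obtained by restoring $\alpha$ on $A$. Summing gives

$$\mu(\mathcal I)\le\frac{p(\alpha_A|g,\alpha_{K'})}{p(\alpha_A|g^\circ)}\;\Xi\;\exp\Big[-b\sum_Sg_j(\alpha)+2b\sum_{\partial A\setminus S}\|g_j\|_\infty\Big],$$

where
$$\Xi=\sum_{\sigma_A}p(\sigma_A|g^\circ)\exp\Big[b\sum_{j\in S}w_j(\sigma_x,\alpha_y)\Big]$$
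and $x,y$ are the inner and outer ends of $j$. We bound the four factors.

First, $\mathbb E\,\Xi=e^{\lambda|S|/2}$, so $\ln\Xi\lesssim\lambda|S|/2$.

Second, $\mathbb E\|w_j\|_\infty\le C\sqrt M$. By concentration, the last exponent in the bound on $\mu(\mathcal I)$ is $\lesssim-\lambda|S|+C_\varepsilon M|\partial A\setminus S|$.

Third, $p(\alpha_A|g,\alpha_{K'})/p(\alpha_A|g,\alpha_{K'},\alpha_G)$ has mean at most one. Hence
$$\ln p(\alpha_A|g,\alpha_{K'})\lesssim\overline{\ln p(\alpha_A|g,\alpha_G)}-\overline{\ln p(\alpha_{K'}|g,\alpha_G)}.$$
Since $q_{\rho-1}\ge1-\varepsilon$, Fano's inequality and concentration show that the last term contributes $\lesssim C\varepsilon MR^{d-1}$.

Fourth, $g_A$ consists of $g^\circ$ and exactly $|\partial A|/2$ boundary tables. Each of those adds $bw_j(\alpha_j)+\lambda/2$ to $\ln p(g_A|\alpha)$. Also $p(g^\circ)/p(g_A)$ has mean one. Bayes' rule gives
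$$-\ln p(\alpha_A|g^\circ)\lesssim M|A|-\ln\frac{p(g_A|\alpha)}{p(g_A)}+\frac\lambda4|\partial A|.$$

Adding the four bounds,
$$\ln\mu(\mathcal I)\lesssim\Gamma(A)-\frac\lambda4|\partial A|+C\varepsilon MR^{d-1}+C_\varepsilon M|\partial A\setminus S|.$$
Equations (10), (12) and (13) now give Lemma 1. ∎

***Smoothing the interface.*** Thin protrusions can make $\|A\|$ much larger than $|\partial A|$. The next lemma removes them while creating little new boundary.

**Lemma 2.** *Let $\tau$ be small and $D\subset K$. There is a function $0\le\varphi\le\mathbf 1_D$ with $\sum_x(\mathbf 1_D-\varphi)\le C\tau L^d$ and the following property. If $\mathcal V$ is the sum of $|\varphi(x)-\varphi(y)|$ over all bonds, then bonds inside $D$ contribute at most $C\tau^{1/d}\mathcal V$, and*
$$\int_0^1\|\{\varphi>t\}\|\,dt\le C\mathcal V/\tau,\qquad\text{with }\|\emptyset\|=0.$$

*Proof.* For dyadic $r\le L$, let $\varphi_r$ be the average of $\varphi$ with weights proportional to $e^{-\mathrm{dist}/r}$. Then $\varphi_r(y)\le e^{\mathrm{dist}(x,y)/r}\varphi_r(x)$ and $\sum_x|\varphi_r-\varphi|\le Cr\mathcal V$.

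Put $c_r=r^{\eta/2}/\tau$. Starting from $\mathbf 1_D$, iterate
$$\varphi\mapsto\min\big(\mathbf 1_D,\ \min_rc_r\varphi_r\big).$$
The iterates decrease to a fixed point $\varphi$.

Tile $\Lambda$ by cubes of side $r$. When scale $r$ first lowers a value in one of them, the mass left in that cube is at most $Cr^d/c_r$. This bounds all later losses there. Summing over cubes and scales gives the mass bound.

If $\varphi\equiv0$ we are done. Otherwise $\varphi>0$ on $D$. Call $x\in D$ *weak* if $\varphi(x)<1$. Then $\varphi(x)=c_r\varphi_r(x)$ for some $r=r(x)$, so the sum of $\varphi$ over $x+[0,r)^d$ lies between $\varphi(x)$ and $Cr^d\varphi(x)/c_r$.

There is thus an integer $l\le Crc_r^{-1/d}\le r$, depending only on $r$, such that the mean of $\varphi$ over $x+[0,l)^d$ is at most $\varphi(x)/2$. This moving average differs from $\varphi$ by at most $Cl\mathcal V$ in $\ell^1$. Summing over $r$,

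$$\sum_{x\ \rm weak}\varphi(x)/r(x)\le C\tau^{1/d}\mathcal V. \tag{14}$$

If neighbours $x,y\in D$ have $\varphi(x)<\varphi(y)$, then $x$ is weak and $\varphi(y)\le e^{1/r(x)}\varphi(x)$. So (14) bounds the contribution of bonds inside $D$.

Finally, let $\psi_r(x)=\max_{\mathrm{dist}(x,y)\le dr}\varphi(y)-\varphi(x)$. The integral in the lemma is at most $\sum_rr^{-1-\eta}\sum_x\psi_r(x)$. There are four cases.

- If $\varphi(x)=1$, then $\psi_r=0$.
- If $x\notin D$, then $\psi_r\le Cc_r|\varphi_r-\varphi|$.
- If $x$ is weak with $r(x)\ge r$, then $\psi_r\le Cr\varphi/r(x)$.
- If $x$ is weak with $r(x)<r$, then $\psi_r\le Cc_r\big(|\varphi_r-\varphi|+r\varphi/r(x)\big)$.

Hence $\sum_x\psi_r\le Cc_rr\mathcal V$, and the sum over $r$ is at most $C\mathcal V/\tau$. ∎

***Absence of partial melting.*** Take $\sigma$ with $f>\varepsilon/4$, and suppose that either (i) $f<1-\kappa$ or (ii) $\chi\le1-\kappa$.

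In case (i), discard the first and last $\lfloor\kappa R/4\rfloor$ sections. Among the rest, choose $\Pi$ containing at least $\kappa R^{d-1}/2$ sites where $\sigma=\alpha$. In case (ii), take any $\Pi$.

Let $\mathcal C$ be the union of the clusters of $\{\sigma=\alpha\}$ that meet $\Pi$ or the exterior. Apply Lemma 2 to $D=\Lambda\setminus\mathcal C$. Let $A_t$ be the complement of the union of those components of $\{\varphi\le t\}$ that meet $\mathcal C$. Let $S_t$ be the bonds from $A_t$ to $\mathcal C$.

If $A_t$ is nonempty, it is a contour and $\sigma\in\mathcal I(A_t,S_t)$. Also $\{\varphi>t\}\subset A_t\subset D$ and $\|A_t\|\le\|\{\varphi>t\}\|$. The boundary $\partial A_t$ is that of $\{\varphi>t\}$ with some bonds inside $D$ deleted.

For $\tau$ small in terms of $\varepsilon$ and $t\le1/2$, the mass bound gives $v\equiv|A_t|/R^d\ge\varepsilon/8$. For these $t$ we claim

$$X(A_t)\ge c\,\varepsilon^{1-1/d}R^{d-1}. \tag{15}$$

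The lattice isoperimetric inequality gives $X\ge2dR^{d-1}(v^{1-1/d}-\chi v)\ge0$ for every subset of $K$. This proves (15) in case (ii), and also whenever $v\le1-\kappa/4$.

Otherwise, at least $\kappa R^{d-1}/4$ lines normal to $\Pi$ meet both $A_t$ and $\Pi\cap\mathcal C$. Now $X$ is at least the sum, over all coordinate lines, of the nonnegative quantities
$$\#\{\text{crossings of }\partial A_t\}-2|A_t\cap\text{line}|/R.$$
Each of our lines either has four crossings or misses $A_t$ on at least $\kappa R/4$ sites of $K$. It therefore contributes at least $\kappa/2$. Since $\kappa^2\ge\varepsilon^{1-1/d}$, (15) follows.

Put $\bar X=\int_0^1X(A_t)\,dt$. Lemma 2 and (15) give $\mathcal V\le2\int|\partial A_t|\,dt\le C_\varepsilon\bar X$. For a suitable $c_\varepsilon$, the function
$$X(A_t)-\bar X/4-c_\varepsilon\tau^{-1/d}|\partial A_t\setminus S_t|-c_\varepsilon\tau\|A_t\|$$
has positive integral, so it is positive at some $t$.

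Choose $\varepsilon$ small, then $\tau$ small, then $M$ large. At that $t$, Lemma 1 gives $\ln\mu(\mathcal I(A_t,S_t))\le-\lambda X/8\le-c_\varepsilon Mm$. Summing over all such pairs $(A,S)$ shows that, with high probability, the configurations considered have total weight at most $e^{-c_\varepsilon MR^{d-1}}$.

Case (ii) would give $1-q_R\le\varepsilon/2+o(1)$, contradicting the choice of $\lambda_R^*$. We conclude that

$$\chi>1-\kappa,\qquad\mu(\varepsilon/4<f<1-\kappa)\le e^{-c_\varepsilon MR^{d-1}}\ \text{with high probability}. \tag{16}$$

***Distribution of the surface tension.*** Now let $b$ range over the window $\sqrt n\,|b-b^*|\le1/\varepsilon$, where $b^*=\sqrt{\lambda_R^*}$, keeping $\alpha$ and $w$ fixed. The log-weight of $\sigma$ is $b\sum_jw_j(\sigma_j)+b^2u(\sigma)$, where $u$ counts the bonds with $\sigma_j=\alpha_j$.

Both in mean and with high probability, $\max_\sigma|\sum_jw_j(\sigma_j)|\le C\sqrt M\,n$. Log-weights thus change across the window by at most $C_\varepsilon\sqrt{Mn}=o(MR^{d-1})$. The weight bound in (16) persists throughout the window.

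Let $\mu_\pm$ be $\mu$ conditioned on $\Omega_+=\{f\le\varepsilon/4\}$ and $\Omega_-=\{f\ge1-\kappa\}$. On these sets $u/n$ is $1-O(\kappa)$ and $O(\kappa)$ respectively. Put
$$F=\ln\frac{\mu(\Omega_+)}{\mu(\Omega_-)},\qquad\mathcal N=\frac1{\sqrt n}\sum_jw_j(\alpha_j),\qquad\tilde F=F-b\sqrt n\,\mathcal N.$$
The variable $\mathcal N$ is a standard Gaussian. To bound the remainder we use the Gaussian form of Talagrand's inequality [17]:

$$\mathrm{Var}\,\tilde F\le C\sum_i\frac{\|\partial_i\tilde F\|_2^2}{1+\ln\big(\|\partial_i\tilde F\|_2/\|\partial_i\tilde F\|_1\big)}.$$

The entries $w_j(\alpha_j)$ have derivatives $b[\mu_+(\sigma_j=\alpha_j)-1-\mu_-(\sigma_j=\alpha_j)]$. Together they contribute at most $C\kappa\lambda n$.

Any other entry $w_j(a)$ has derivative $b[\mu_+(\sigma_j=a)-\mu_-(\sigma_j=a)]$. Call its $L^1$ norm $b\pi$. Permuting the non-reference labels shows $\pi\le2/(Q-1)$, and these $\pi$ sum to at most 2 on each bond. The squared $L^2$ norm is at most $\lambda\pi$. Each term of Talagrand's sum increases with the $L^2$ norm, so it is at most $C\lambda\pi/M$. Therefore

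$$\mathrm{Var}\,\tilde F\le C\kappa\lambda n. \tag{17}$$

We next locate the mean. At $b^*$, the relation $q_R=1-\varepsilon$ and (16) give $\mathbb E\mu(\Omega_\pm)\ge\varepsilon/3$. Since $\mathrm{Var}\,F\le C\lambda n$, Chebyshev's inequality forces $|\mathbb EF|\le Cb\sqrt{n/\varepsilon}$ there. Hence $\mathbb E|F|\le C_\varepsilon\sqrt{Mn}$ in the window.

With $h(\sigma)=\sum_jg_j(\sigma)$,
$$\frac{dF}{db}=\langle h+bu\rangle_+-\langle h+bu\rangle_-.$$
A sample of $\mu$ has the same joint law with $g$ as $\alpha$ does. So $h$ is Gaussian with mean $bn$ and variance $n$, and $\mathbb E\langle e^{(h-bn)^2/4n}\rangle=\sqrt2$. Jensen's inequality gives

$$\mathbb E\big(\langle h\rangle_\pm-bn\big)^2\le4n\big[1-\mathbb E\ln\mu(\Omega_\pm)\big]\le4n\big[1+R^ds_R+\mathbb E|F|\big]\le C\varepsilon Mn^2.$$

Here we used $\alpha\in\Omega_+$, and (9) to extend $s_R\le C\varepsilon M$ to the window. It follows that $d\,\mathbb EF/db=bn(1+O(\kappa))$.

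So $\mathbb EF$ vanishes at a point $b_R\equiv\sqrt M/T_R$ with $\sqrt n\,|b_R-b^*|\le C/\sqrt\varepsilon$. In the window, (17) gives

$$\frac F{b\sqrt n}=(1+O(\kappa))\sqrt n\,(b-b_R)+\mathcal N+O_{L^2}(\sqrt\kappa).$$

The last term changes distribution functions by $O(\delta')$, where $\delta'=\kappa^{1/3}$.

By (16), $q_R=\mathbb E(1+e^{-F})^{-1}+O(\kappa)$. Since $b\sqrt n$ is large, this proves (3) in the window with error $O(\delta')$. Monotonicity in $\lambda$ extends it to all temperatures. Part (d) is (16) at $b_R$.

With high probability the weight in (16) is negligible against both $\mu(\Omega_\pm)$, so $\Delta F/T=F+o(1)$. This proves (5). By (9), $\Sigma$ changes across the window by $o(M/R)$. Equations (10) and (16) then give $T\Sigma R=(1+O(\kappa))\,dM/2T$, which completes (c).

***Melting temperatures.*** By (3) and (6), $\lambda_R^*\le CM$. Below $\lambda_R^*$ we have $q_R=O(\delta')$, except on an interval of length $C_\varepsilon\sqrt{M/n}=o(M/R)$. Equation (9) therefore gives
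$$\lambda_R^*=(1+O(\delta'))\,\lambda_0R/(R+1).$$

This is too coarse to locate $T_R-T_K$ at large $R$, so we compare two sizes. By (6),
$$\int_0^\infty(q_R-q_{2R})=\lambda_0\Big[\frac1{R+1}-\frac1{2R+1}\Big].$$
Split the integral into three parts.

- Below $\lambda_R^*$, it is at most $\kappa\lambda_R^*/R$, by (10) and (16).
- Above $\lambda_{2R}^*$, (9) bounds it by $(2/d)(s_{2R}-s_R+s_R/R)$, evaluated at $\lambda_{2R}^*$. This is $O(\varepsilon M/R)$, by (11) for the cavity $2R$ with $\rho=R+1$.
- In between, the integrand is $1-O(\delta')$ outside an interval of length $o(M/R)$.

Thus
$$\lambda_{2R}^*-\lambda_R^*=(1+O(\delta'))\,\lambda_0\Big[\frac1{R+1}-\frac1{2R+1}\Big].$$

The $\lambda_R^*$ increase to a limit $\lambda_K\equiv M/T_K^2$. Summing over $R,2R,4R,\dots$ gives $\lambda_K-\lambda_R^*=(1+O(\delta'))\lambda_0/(R+1)$. Since $b_R^2-\lambda_R^*=o(M/R)$, (4) follows. Taking $\varepsilon$ small in terms of $\delta$ proves Theorem 1. ∎

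***Width of the crossover.*** Let $d=3$ and let $\xi$ be large. Let $R$ be the last size with $q_c>3/4$, and $R'=R+W+1$ the first with $q_c<1/4$. By (3) and (4), both are $(1+O(\delta))\xi$.

At coupling $b+z/\sqrt n$, equation (3) gives
$$q_R-q_{R'}\ge\Phi(z+z_0)-\Phi(z-z_0)-O(\delta).$$
Integrate this over $|z|\le\delta^{-1/2}$, and use $q_R\ge q_{R'}$ elsewhere. The sum rule yields
$$\frac{\lambda_0(W+1)}{(R+1)(R'+1)}\ge\frac{2b}{\sqrt n}\big(2z_0-O(\sqrt\delta)\big).$$
Since $b^2=(1+O(\delta))\lambda_0$ and $W_0\to\infty$, this is the lower bound on $W$.

For the average, each $R$ counts towards $W$ on an interval of $b$ of length $2z_0(1+O(\delta))/\sqrt n$. On that interval $\xi=(1+O(\delta))R$ and $d\xi/db=(1+O(\delta))\,2\xi^2/b$. Its length in $\xi$ is therefore $(1+O(\delta))W_0$. Each size contributes $1+O(\delta)$ to $\int(W/W_0)\,d\xi$, and $(1+O(\delta))\xi_0$ sizes contribute on $[\xi_0,2\xi_0]$. ∎

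***The exchange experiment.*** Put $a=\sqrt{M/d}$. Call a label *new* at $x$ if it differs from $\alpha_x$ and $\beta_x$. In a fixed region, the following hold with probability tending to one.

1. The parents differ at every site, and all entries of $w$ formed from parent labels are $o(\sqrt M)$.
2. At each site, whatever the neighbouring labels, some new label gives a sum of at least $2da-o(\sqrt M)$ over the $2d$ bonds. This is the maximum of $Q-2$ independent Gaussians of variance $2d$. Its doubly exponential lower tail beats the $Q^{2d}$ choices of neighbours.
3. For any bounded number $k$ of new labels, consider the entries formed from these and the parent labels that involve a new label. Their squares sum to at most $2kM+o(M)$. This follows from a chi-square tail bound and a union over $Q^k$ choices.

The best new label at a parent site thus gives $2da+o(\sqrt M)$, against the current $2db+o(\sqrt M)$. The other parent's label gives $o(\sqrt M)$. The threshold is $b=a$, that is, $T=T_{\rm th}$.

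Now let $a<b<2da/(2d-1)$, and suppose the first $k$ moves chose new labels. They selected disjoint sets of $2d$ entries. By fact 2 and the Cauchy–Schwarz inequality, each set has squares summing to at least $2M-o(M)$. Fact 3 is therefore saturated. Every selected entry is $a+o(\sqrt M)$, and every other entry involving these new labels is $o(\sqrt M)$.

At the next site, the label $\beta_x$ mismatches an outside neighbour, and $\alpha_x$ mismatches an inside one. Each gives at most $(2d-1)b+o(\sqrt M)<2da$. So this move also chooses a new label.

After the sweep, every bond touching the layer has value $a+o(\sqrt M)$, and the others keep $b+o(\sqrt M)$. By fact 3, a further new label gives at most $2da+o(\sqrt M)$. A switch to a parent label gives less. No move gains more than $o(M)$ in energy.

The layer touches $dR^{d-1}(R+1)-d(R-2)^{d-1}(R-3)$ bonds. Each costs $\sqrt M(b-a)=(e_{\rm th}-e_{\rm IS})/d$, up to $o(M)$. This is (8). ∎

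## References

1. Kirkpatrick, T. R., Thirumalai, D. & Wolynes, P. G. *Phys. Rev. A* **40**, 1045 (1989).
2. Bouchaud, J.-P. & Biroli, G. *J. Chem. Phys.* **121**, 7347 (2004).
3. Cammarota, C., Cavagna, A., Gradenigo, G., Grigera, T. S. & Verrocchio, P. Surface tension fluctuations and a new spinodal point in glass-forming liquids. arXiv:0904.1522.
4. Biroli, G., Bouchaud, J.-P., Cavagna, A., Grigera, T. S. & Verrocchio, P. *Nature Phys.* **4**, 771 (2008).
5. Zarinelli, E. & Franz, S. *J. Stat. Mech.* P04008 (2010).
6. Ganapathi, D., Nagamanasa, K. H., Sood, A. K. & Ganapathy, R. arXiv:1708.03442.
7. Hall-Brown, M. & Wolynes, P. G. arXiv:2605.04273.
8. Dzero, M., Schmalian, J. & Wolynes, P. G. arXiv:0809.3988.
9. Biroli, G. & Cammarota, C. arXiv:1411.4566.
10. Biroli, G., Cammarota, C., Tarjus, G. & Tarzia, M. arXiv:1807.06301.
11. Guiselin, B., Tarjus, G. & Berthier, L. arXiv:2201.10183.
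12. Campellone, M., Franz, S. & Parisi, G. arXiv:cond-mat/9803136; Franz, S., Parisi, G. & Ricci-Tersenghi, F. arXiv:0711.4780.
13. Krzakala, F. & Zdeborová, L. arXiv:1006.2479.
14. Méasson, C., Montanari, A., Richardson, T. & Urbanke, R. *IEEE Trans. Inf. Theory* **55**, 4793 (2009).
15. Guo, D., Shamai, S. & Verdú, S. *IEEE Trans. Inf. Theory* **51**, 1261 (2005).
16. Fisher, D. S., Fröhlich, J. & Spencer, T. *J. Stat. Phys.* **34**, 863 (1984).
17. Talagrand, M. *Ann. Probab.* **22**, 1576 (1994); Gaussian form in Chatterjee, S. *Superconcentration and Related Topics*, ch. 5 (Springer, 2014).
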